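\documentclass[prl,onecolumn,showpacs,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nn}{\mathbf{n}}
\begin{document}
\title{Exact Relaxation Time and Cutoff in a Condensed Zero Range Process on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the zero range process with jumping rate $p(n)=n^\delta$ approaches its stationary state on scale-free networks with degree exponent $\gamma$, in the condensed phase $0<\delta<1/(\gamma-1)$. Our results hold for networks with good expansion, which include the looped Barab\'asi-Albert network and the configuration model. For $N=\rho L$ particles on $L$ nodes, we prove that the relaxation time is $\tau\simeq N^{1-\delta}/(\delta\Lambda)$, where $\Lambda$ is an eigenvalue of a one-particle problem. In the configuration model the amplitude has a random limit, fixed by a secular equation that involves all the hubs. We also prove a cutoff: the worst-case distance to the stationary distribution drops from one to zero at time $\frac12\tau\ln L$, long after the condensate has formed.
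\end{abstract}

\pacs{89.75.Hc, 05.20.-y, 02.50.Ey}
\maketitle

Many natural and technological networks contain a few nodes, the hubs, that carry a very large number of links~\cite{AB}. In a scale-free~(SF) network the fraction of nodes with degree $k$ decays as $k^{-\gamma}$. A random walker spends time at a node in proportion to its degree~\cite{NR}. Diffusing particles therefore meet at the hubs, where even a weak attraction can have macroscopic effects.

The zero range process~(ZRP)~\cite{Spitzer,EH} displays this in a simple form. Noh, Shim, and Lee~\cite{NSL} found that, with the jumping rate $p(n)=n^\delta$, almost all particles condense on high-degree nodes when $\delta\le\delta_c=1/(\gamma-1)$. From simulations and a scaling argument they proposed the relaxation time $\tau\sim L^{1-\delta}$ for a network of $L$ nodes. Noh~\cite{Noh} argued that this law applies to networks with loops, whereas trees relax more slowly. Later studies treated weighted networks, the lifetime of the condensate, and the dependence on density~\cite{TLZ,Waclaw,Su}. Their dynamical conclusions also rest on approximations and numerics.

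Rigorous results on the dynamics mostly concern homogeneous systems. On the complete graph, equilibration is known to be abrupt, a phenomenon called {\em cutoff}, for bounded monotone rates~\cite{MS,HS20} and for sublinear rates~\cite{Tran}. There the time is spent in dissolving the largest initial pile. For general networks, Hermon and Salez~\cite{HS19} compared the ZRP with its mean-field version. Together with mean-field bounds~\cite{CMS}, this gives $\tau=O(L^{1-\delta})$ on expanders. The comparison loses a constant factor, and it does not locate the time at which the system mixes.

In this work we obtain both times, with their exact amplitudes, for $0<\delta<\delta_c$.

Consider $N=\rho L$ particles, with $\rho$ fixed, on a connected network with degrees $k_1\ge k_2\ge\cdots\ge k_L$. Multiple links and self-links are allowed. In continuous time, a node holding $n$ particles emits one at rate $p(n)=n^\delta$ along a uniformly chosen link. The process is reversible with respect to
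\begin{equation}\label{pi}
\pi(\nn)\propto\prod_i k_i^{n_i}/(n_i!)^\delta .
\end{equation}
Fix $\gamma>2$, and write $q=1/\delta$, $E=\sum_ik_i$, and $k(A)=\sum_{i\in A}k_i$. Let $g$ be the spectral gap of the simple random walk. We assume that, for some constants $C_0$ and $\sigma\in(\delta/\delta_c,1)$,
\begin{equation}\label{ass}
g\ge 1/C_0,\qquad E\le C_0L,\qquad k_2\ge L^{\delta_c}/C_0,\qquad \sum_ik_i^{\sigma q}\le C_0L^{\sigma q\delta_c}.
\end{equation}
The first condition is good expansion, and the others are weak forms of the power law. Increasing $\sigma$ if necessary, we take $\sigma\ge1/2$. Standard SF networks are shown to satisfy Eq.~(\ref{ass}) at the end.

The relaxation time $\tau$ is the inverse spectral gap of the ZRP. The mixing time $t_{\rm mix}(\epsilon)$ is the first time at which the total variation distance to $\pi$ is at most $\epsilon$ for every initial configuration. Define
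\begin{equation}\label{Lambda}
\mu_i=\frac{k_i^q}{\sum_jk_j^q},\qquad
\Lambda=\min_\phi\frac{\sum_{{\rm links}\ ij}(\phi_i-\phi_j)^2}{\|k\|_q\,\Var_\mu\phi},
\end{equation}
where $\phi$ ranges over nonconstant functions on the nodes. We will prove that $\Lambda$ is bounded away from $0$ and $\infty$ and that, for every fixed $\epsilon\in(0,1)$,
\begin{align}
\tau&=\frac{N^{1-\delta}}{\delta\Lambda}\left[1+O\big((\ln L)^{\delta-1}\big)\right],\label{main1}\\
t_{\rm mix}(\epsilon)&=\tfrac12\,\tau\ln L+O\big(\tau(\ln L)^\delta\big).\label{main2}
\end{align}
For the configuration model we will also find the limit of $\Lambda$, in Eq.~(\ref{secular}).

The proof follows one additional particle, which moves almost like a free walker trapped at the hubs. This makes displacements of particles decay at an explicit rate. A change of measure then shows that roughly $\sqrt N$ displacements are invisible in the noise. We draw on path coupling~\cite{LP}, coupling by change of measure~\cite{ATW}, and Wilson's lower bound~\cite{Wilson}. Transport estimates have also been used to prove cutoff for diffusions~\cite{PS}. The main difficulty here is that a macroscopic pile of particles can slow the walker down at any node.

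Throughout, $L$ is large and $t_0=N^{1-\delta}$. Positive constants $c,C$ depend only on $\rho,\delta,\gamma,\sigma,C_0$ and may change from line to line. A quantity is {\em negligible}, written $\varepsilon_L$, if it is smaller than every power of $1/L$. An event holds with overwhelming probability~(w.o.p.) if it fails with negligible probability.

We begin with the stationary state. Let $Z_n$ be the sum of the weights in Eq.~(\ref{pi}) over configurations of $n$ particles. Choose the fugacity $z=Z_{N-1}/Z_N$, so that $\langle p(n_i)\rangle_\pi=zk_i$. Put $m_i=(zk_i)^q=N'\mu_i$, where $N'=\sum_im_i$. Since $zk_1\le N^\delta$, Eq.~(\ref{ass}) gives
\begin{equation}\label{basic}
\mu_2\ge c,\qquad\sum_i\mu_i^\sigma\le C,\qquad N'\le CN,\qquad zE\le CL^{1+\delta-\delta_c}.
\end{equation}
For a constant $B\ge1$, let $\nu_B$ be the stationary product measure with single-node weights $(Bm_i)^{\delta n}/(n!)^\delta$. Then $\pi$ is $\nu_1$ conditioned on having $N$ particles. Successive weights have the ratio $[Bm_i/(n+1)]^\delta$. They thus decay geometrically, on the scale $\sqrt{m_i}+1$, once $n$ is that far from $Bm_i$, and
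\begin{equation}\label{tail}
\nu_B\big[\,|n_i-Bm_i|>u(\sqrt{m_i}+1)\big]\le Ce^{-cu}.
\end{equation}
Node $i$ is occupied with probability at most $\langle p(n_i)\rangle=B^\delta zk_i$, so w.o.p.\ at most $L^{1-c}$ nodes are occupied. Apply Eq.~(\ref{tail}) with $u=\ln^2L$. Using $\sqrt{m_i}\le m_i^\sigma$ for $m_i\ge1$ and $m_i\le zk_i$ for $m_i<1$, we obtain w.o.p.
\begin{equation}\label{typ}
\|\nn-B\mathbf m\|_1\le L^{1-c},\qquad n_i\le b_i\equiv2Bm_i+\ln^4L\quad\mbox{for all } i.
\end{equation}
The weights are log-concave in $n$, and hence so is $Z_n$~\cite{Hoggar}. Our choice of $z$ therefore makes $N$ a most probable particle number under $\nu_1$, with probability at least $c/L$. Whatever holds w.o.p.\ under $\nu_1$ thus holds w.o.p.\ under $\pi$. In particular, $N'=N+O(L^{1-c})$. From now on we fix $B\ge3$ with $Bm_1\ge N$.

Because $p$ is increasing, the basic coupling of two copies of the ZRP never increases $\|(\nn-\nn')^+\|_1$, even when their particle numbers differ. A stationary copy makes on average polynomially many jumps during $t\le L^2$, so w.o.p.\ it obeys Eq.~(\ref{typ}) throughout that time. Comparison with copies distributed as $\nu_1$ and $\nu_B$ shows that
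\[
D(\nn)=\|\nn-\mathbf m\|_1\qquad\mbox{and}\qquad D_+(\nn)=\|(\nn-B\mathbf m)^+\|_1
\]
w.o.p.\ grow by at most $L^{1-c}$ during $t\le L^2$. We call this property {\em persistence}.

Now let $\xi(t)$ be a ZRP of $N-1$ particles, the {\em environment}. Let $X(t)$ be a second-class particle, which jumps from $i$ along a random link at rate $r_i=p(\xi_i+1)-p(\xi_i)$. Then $\xi+\mathbf e_X$ is a ZRP of $N$ particles, where $\mathbf e_i$ is a single particle at $i$. For an observable $F$, write $U_tF$ for its mean at time $t$ as a function of the initial state. Put $F_\xi(i)=F(\xi+\mathbf e_i)$ and $[F]=\max_\xi\osc F_\xi$, where $\osc=\max-\min$. Thus $[F]$ is the largest effect of moving one particle. We have
\begin{equation}\label{rep}
(U_tF)_\xi(i)=\big\langle F_{\xi(t)}(X(t))\big\rangle,\qquad \xi(0)=\xi,\quad X(0)=i .
\end{equation}
The environment does not feel $X$, so $\osc(U_tF)_\xi\le\langle\osc F_{\xi(t)}\rangle$ and $[U_tF]\le[F]$. If $[F]\le2$, the martingale $t'\mapsto U_{t-t'}F(\nn(t'))$ has jumps of size at most $2$, at total rate at most $N$. The Bernstein inequality for martingales~\cite{vdG} then gives, w.o.p.,
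\begin{equation}\label{conc}
|F(\nn(t))-U_tF(\nn(0))|\le L^{1-\delta/3}\qquad(t\le t_0\ln L).
\end{equation}

We will compare $X$ with a {\em reference walker} $Y$ that has the fixed rates $\bar r_i=\delta m_i^{\delta-1}$. Its generator $Q$ is reversible with respect to $\mu$, and its spectral gap is
\[
\lambda=\delta\Lambda N'^{\,\delta-1}.
\]
Since $\mu_i\le k_i/\|k\|_q$, we have $\Lambda\ge g$. The indicator of node $1$, used as a trial function, gives $\Lambda\le C$. Hence $c\le\lambda t_0\le C$.

Both walkers follow the path of a simple random walk, so we first count its visits. Let $S$ contain node $1$ and satisfy $k(S)\le E/\ln L$. Let $v_j(A)$ be the mean number of visits to a set $A$ by the walk from $j$ before it enters $S$. We claim that
\begin{equation}\label{visits}
\sum_iv_j(i)\le\frac{CE}{k(S)},\qquad
v_j(A)\le C\left[\frac{k(A)}{k(S)}+\ln\frac{2k(A)}{\min_Ak}\right],\qquad
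\|v_j\|_q\le C(\ln L)^\delta .
\end{equation}
The kernel $h_t$ of the rate-one walk obeys $|h_t(j,A)-k(A)/E|\le e^{-gt}\sqrt{k(A)/k_j}$. Hence $h_{t_1}(j,i)\le2k_i/E$ at a time $t_1=C\ln L$. From the stationary distribution, the mean entrance time to $S$ is at most $E/[g\,k(S)]$~\cite{AF}. This proves the first bound. Splitting at $t_1$ and using $k_{j'}v_{j'}(i)=k_iv_i(j')$, we get
\[
v_j(i)\le l_j(i)+Ck_i/k(S),\qquad l_j(i)=\int_0^{t_1}h_t(j,i)\,dt .
\]
The quantity $l_j(A)$ is largest for some $j\in A$. Integrating the kernel bound, capped at $1$, gives the second claim. For a single node it gives $l_j(i)\le C$. Together with $\sum_il_j(i)=t_1$ and $\|k\|_q\le Ck_1$, this proves the third.

We now single out the hubs. Define
\[
a=\frac{1-\sigma}{3},\qquad\theta_*=(\ln L)^{-2/a^3},\qquad M=\lceil\theta_*^2N\rceil ,
\]
and, for $\theta_*\le\theta\le\mu_1$,
\[
S=S_\theta=\{i:\mu_i\ge\theta\},\qquad s_\theta=\theta^{2a}\,t_0\,k_1/k(S).
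\]
Then $k(S)\le k_1/\theta\le E/\ln L$. Equation~(\ref{basic}) gives $\sum_{i\notin S}\mu_i\le C\theta^{3a}$ and $k(S)/k_1\le C\theta^{\delta-\sigma}$. The latter yields the first of the bounds
\begin{equation}\label{hold}
(\theta N)^{1-\delta}\ln(2/\theta)\le Cs_\theta,\qquad \sum_{i\notin S}v_j(i)\,b_i^{1-\delta}\le Cs_\theta .
\end{equation}
For the second, group the nodes outside $S$ into classes $2^{-l-1}\theta\le\mu_i<2^{-l}\theta$, each of size at most $2^{l+1}/\theta$. By Eq.~(\ref{visits}) and $k_im_i^{1-\delta}=m_i/z$, the sum is at most a constant times
\[
\frac{\sum_{i\notin S}m_i}{z\,k(S)}+\sum_{l\ge0}(2^{-l}\theta N)^{1-\delta}\Big(l+\ln\frac2\theta\Big)+\frac{E\ln^4L}{k(S)} .
\]
Each term is $O(s_\theta)$. For the last one we use $E/k_1\le CL^{1-\delta_c}$ and $\delta<\delta_c$.

The central estimate controls piles of particles outside $S$. In the {\em slow process}, a node $i\notin S$ with $n$ particles emits at rate $\tilde p_i(n)=p(b_i+n)-p(b_i)$, and particles are removed on entering $S$. We claim that, if it starts with at most $N_0$ particles, then
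\begin{equation}\label{drain}
\langle\mbox{number left at time }t\rangle\le N_0/16\qquad\mbox{for}\quad t\ge C\big[s_\theta+(\ln L)^\delta N_0^{1-\delta}\big].
\end{equation}
We use a monotonicity familiar from queueing networks~\cite{SY}. Let two systems share their Poisson clocks and, at each node, a list of successive destinations. Suppose that the rates of the first increase with the occupation, and that the second has lower rates or receives its particles later. Then the second never has more departures from any node. Indeed, just before a first violation at $i$, both have had equally many departures from $i$, and the first has had at least as many arrivals, so it also emits. The second system thus removes no more particles than the first.

We may therefore let each initial particle enter only after an exponential time of mean $1/\beta$. The entry rate at $j$ is then at most $\beta n_j(0)$. The particles that have entered are dominated by the stationary open network with Poisson inputs of these rates. Its law is a product~\cite{Jackson}, with weights $y_i^n/[\tilde p_i(1)\cdots\tilde p_i(n)]$ and $y_i=\beta\sum_jn_j(0)v_j(i)$. Since $\tilde p_i(n)\ge\delta n(b_i+n)^{\delta-1}$, Jensen's inequality shows that its mean occupations obey
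\[
\bar n_i=y_i\Big\langle\frac{n_i+1}{\tilde p_i(n_i+1)}\Big\rangle\le\frac{y_i}{\delta}(b_i+1+\bar n_i)^{1-\delta},
\qquad\mbox{so}\qquad\bar n_i\le C\big(y_ib_i^{1-\delta}+y_i^q\big).
\]
By Eqs.~(\ref{visits}) and (\ref{hold}), the mean number left is at most
$N_0e^{-\beta t}+C\beta N_0s_\theta+C(\beta N_0)^q\ln L$.
The choice $\beta=c/[s_\theta+(\ln L)^\delta N_0^{1-\delta}]$ proves Eq.~(\ref{drain}).

To apply this, let $\omega(t)$ be the ZRP outside $S$ in which particles entering $S$ are removed and each link from $S$ injects particles at rate $B^\delta z$. We start it from its stationary law, the restriction of $\nu_B$. A ZRP $\xi(t)$ injects no faster as long as $\xi_i\le Bm_i$ on $S$. During that time the basic coupling gives $\xi\le\omega+\eta$ outside $S$. Here the {\em excess} $\eta$ starts from $(\xi(0)-\omega(0))^+$, emits at rate $p(\omega_i+\eta_i)-p(\omega_i)$, and is removed at $S$. W.o.p., $\omega_i\le b_i$ for all $t\le L^2$. By the concavity of $p$ and the monotonicity above, the excess then has no more particles than the slow process.

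As a first consequence, take $\theta=\mu_1$, for which $n_i\le N\le Bm_i$ always holds on $S$. By Eq.~(\ref{drain}), the slow process passes from at most $N_0$ to at most $N_0/2$ particles in a mean time at most $C[t_0+(\ln L)^\delta N_0^{1-\delta}]$. Reaching $M/4$ takes $O(\ln\ln L)$ halvings and a mean time at most $Ct_0(\ln L)^\delta$. At a time of this order, $D_+\le M/4+L^{1-c}$ with probability at least $1/2$. Equation~(\ref{conc}) upgrades this to
\begin{equation}\label{stageA}
D_+(\nn(t))\le M/3\quad\mbox{w.o.p.\ at } t=Ct_0(\ln L)^\delta,\ \mbox{from every initial state.}
\end{equation}

We next compare the two walkers. Let $\theta_*\le\theta\le\theta_0$, where $\theta_0\le\min(\mu_1,1/8)$ is a small constant. Call $\xi$ {\em $\theta$-regular} if $D(\xi)\le\theta^2N$ and $D_+(\xi)\le M$. Start the environment in such a state, and let $\zeta$ be the first time at which $D>2\theta^2N$ or $D_+>2M$. By persistence, $\zeta>L^2$ w.o.p. Before $\zeta$, the nodes of $S$ satisfy $|\xi_i-m_i|\le3\theta m_i$, and hence $r_i/\bar r_i=1+O(\theta)$.

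Suppose that $X$ is at $j\notin S$ at some moment before $\zeta$. Measure time from that moment, and let $H$ be its entrance time to $S$. Construct $\omega$ and $\eta$ afresh, so that $\|\eta(0)\|_1\le3M$ w.o.p. Add $M$ further second-class particles at $j$, each moving in the environment formed by $\omega$, $\eta$, and the previously added ones. Each sees a larger environment than $X$, and so has lower rates. It therefore remains outside $S$ up to time $t$ with probability at least $\Pr(H\wedge\zeta>t)$. Together with $\eta$, these particles form an excess of size at most $4M$. Since $(\ln L)^\delta M^{1-\delta}\le C(\theta N)^{1-\delta}\le Cs_\theta$, Eq.~(\ref{drain}) gives $\Pr(H\wedge\zeta>Cs_\theta)\le1/2$. Iteration yields
\begin{equation}\label{exc}
\langle H\wedge\zeta\rangle\le Cs_\theta .
\end{equation}
The entrance time of $Y$ also has mean at most $Cs_\theta$, directly by Eq.~(\ref{hold}).

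Apply Eq.~(\ref{visits}) with the absorbing set $\{1\}$ and $A=S$. Before reaching node $1$, the path makes on average at most $C[k(S)/k_1+\ln(2/\theta)]$ visits to $S$. Each visit starts at most one excursion outside $S$. The mean time that $X$ spends outside $S$ before reaching node $1$, or before $\zeta$, is thus at most
\begin{equation}\label{cycle}
Cs_\theta\big[k(S)/k_1+\ln(2/\theta)\big]\le C\theta^at_0 .
\end{equation}
The same bound holds for $Y$.

Choose $\theta_0$ so small that the entrance time $H_0$ of $Y$ to $S_{\theta_0}$ has mean at most $1/(2\lambda)$ from every node. The Markov property gives $\langle H_0^n\rangle\le n!\,(2\lambda)^{-n}$, and hence $\langle e^{\lambda H_0}\rangle\le2$. From $i\in S_{\theta_0}$, the law of $Y(t)$ is within $\theta_0^{-1/2}e^{-\lambda t}$ of $\mu$ in $\ell^1$. It follows that the seminorm
\[
\|\phi\|=\sup_{t\ge0}e^{\lambda t}\osc(e^{tQ}\phi)
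\]
satisfies $\osc\phi\le\|\phi\|\le C_1\osc\phi$ for a constant $C_1$. By construction, $\|e^{tQ}\phi\|\le e^{-\lambda t}\|\phi\|$. We fix a time step $T$, with $2t_0\le T\le Ct_0$, such that $C_1e^{-\lambda T}\le1/4$.

We can realize the second-class particle as $X(t)=Y(\mathcal A(t))$, with the clock $\mathcal A(t)=\int_0^t(r_X/\bar r_X)\,dt'$ and with $Y$ independent of the environment. Before $\zeta$, the particle leaves node $1$ at rate at most $C/t_0$, so it does so $O(1)$ times on average up to time $T$. Outside $S$ we bound $|r_X/\bar r_X-1|$ by $1+r_X/\bar r_X$. These two terms integrate to the times spent there by $X$ and by $Y$, to which Eq.~(\ref{cycle}) applies after each departure from node $1$. Times after $\zeta$ contribute negligibly, since $r_i/\bar r_i\le CN$. Therefore
\begin{equation}\label{clock}
\Big\langle\int_0^T|r_X/\bar r_X-1|\,dt\Big\rangle\le C\theta^at_0 .
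\end{equation}

With $u=\theta^{a/2}t_0$, we thus have $|\mathcal A(T)-T|\le u$ except with probability $C\theta^{a/2}$. A stationary reference walker jumps during an interval of length $2u$ with probability at most
\[
\sum_i\mu_i(2u\bar r_i)^{3a}\le C\theta^{3a^2/2}\sum_i\mu_i^\sigma\le C\theta^{3a^2/2}.
\]
Let $\vartheta=\theta^{a^2/2}$, which is at most $\mu_1$ if $\theta_0$ is small. The walker $Y$ enters $S_\vartheta$ before $T-u$ except with probability $C\vartheta^{2a}$, and afterwards its law is at most $\mu/\vartheta$. So it jumps during $[T-u,T+u]$ with probability at most $C\theta^{a^3}+C\theta^{a^2}$. Altogether, $\Pr[X(T)\ne Y(T)]\le C\theta^{a^3}$.

Replacing $X(T)$ by $Y(T)$ in Eq.~(\ref{rep}) turns its right side into $e^{TQ}\langle F_{\xi(T)}\rangle$. For every $\theta$-regular $\xi$ we conclude that
\begin{equation}\label{step}
\|(U_TF)_\xi\|\le\big(e^{-\lambda T}+C\theta^{a^3}\big)\max_{\xi'}\|F_{\xi'}\|+\varepsilon_L[F],
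\end{equation}
where, by persistence, the maximum is over $D(\xi')\le D(\xi)+L^{1-c}$.

This local contraction also brings distant states close to equilibrium. Fix a constant $\theta_1\le\theta_0$ so small that Eq.~(\ref{step}) gives $\osc(U_TF)_\xi\le[F]/2$ for all $\theta_1$-regular $\xi$. Take $F=D$, for which $[D]\le2$. Let $D_+(\nn)\le M/2$, and let $\nn'$ be a configuration with $D(\nn')\le L^{1-c}$. Go from $\nn'$ to $\nn$ in $d=\|\nn-\nn'\|_1/2\le N$ single-particle moves. All intermediate states lie coordinatewise between $\nn'$ and $\nn$, so they have $D_+\le M$. The first $d'=\min(d,\lfloor\theta_1^2N/4\rfloor)$ moves have $\theta_1$-regular environments. Each of these changes $U_TD$ by at most $1$, and each other move by at most $2$. Hence
\[
U_TD(\nn)\le U_TD(\nn')+2d-d'\le(1-c)D(\nn)+CL^{1-c}.
\]
Starting from Eq.~(\ref{stageA}), persistence lets us iterate this $C\ln\ln L$ times, after which $\langle D\rangle\le M/4$. With Eq.~(\ref{conc}), we obtain
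\begin{equation}\label{burn}
D(\nn(t_b))\le M/3\quad\mbox{w.o.p.\ at } t_b=Ct_0(\ln L)^\delta,\ \mbox{from every initial state.}
\end{equation}
An environment differs from such a process by one particle, so it has $D\le M/2$ w.o.p.\ at time $t_b$.

Now take $\theta=\theta_*$. Regularity then follows from $D\le\theta_*^2N$ alone, and the error in Eq.~(\ref{step}) is $C/\ln^2L$. We may iterate that inequality $l=O(\ln L)$ times at the cost of a bounded factor. Let $[F]_*$ be the maximum of $\osc F_\xi$ over $\theta_*$-regular $\xi$. We get
\begin{align}
\osc(U_{lT}F)_\xi&\le Ce^{-\lambda lT}\big([F]_*+\varepsilon_L[F]\big)\qquad\mbox{if } D(\xi)\le M/2,\label{local}\\
[U_{t_b+lT}F]&\le Ce^{-\lambda lT}\big([F]_*+\varepsilon_L[F]\big),\label{global}
\end{align}
where the second line follows from the first and Eqs.~(\ref{rep}) and (\ref{burn}). If $F$ is the slowest eigenfunction of the ZRP, the left side of Eq.~(\ref{global}) equals $e^{-(t_b+lT)/\tau}[F]$. Taking $l=\lceil\ln L\rceil$ gives
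\begin{equation}\label{gaplow}
1/\tau\ge\lambda\big[1-C(\ln L)^{\delta-1}\big].
\end{equation}

For the opposite bound, let $Q\phi=-\lambda\phi$ with $\max_i|\phi_i|=1$. Optional stopping gives $\phi_j=\langle e^{\lambda H_0}\phi_{Y(H_0)}\rangle$. After a change of sign if necessary, $\phi_{i_0}\ge1/2$ at some hub $i_0\in S_{\theta_0}$. Define
\[
\Phi=\sum_i\phi_in_i,\qquad R=\sum_i\phi_i\big[p(n_i)/\bar r_i-n_i\big].
\]
Let $\mathcal L$ be the generator of the ZRP and $W=\mathcal L\Phi^2-2\Phi\mathcal L\Phi$ the mean square jump rate of $\Phi$. Direct computation gives
\begin{equation}\label{gen}
\mathcal L\Phi=-\lambda(\Phi+R),\qquad W=\mathcal L\sum_i\phi_i^2n_i+2\lambda\sum_i\phi_i^2\,p(n_i)/\bar r_i .
\end{equation}
The remainder $R$ fluctuates little. Its $i$th term differs from its value at $n_i=m_i$ by at most $C\min\{|n_i-m_i|,(n_i-m_i)^2/m_i\}$. Under $\nu_1$ these differences are independent and, by Eq.~(\ref{tail}), w.o.p.\ of size $O(\ln^4L)$. Their variances are at most $Czk_i$. For $m_i\ge1$ this follows from Eq.~(\ref{tail}), and for $m_i<1$ from $\langle n_i^2\rangle=zk_i\langle(n_i+1)^{2-\delta}\rangle$. By Bernstein's inequality and Eq.~(\ref{basic}), $R$ lies w.o.p.\ within $L^{1/2-c}$ of a constant. The same then holds under $\pi$, so $\Var_\pi R\le L^{1-c}$.

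The Dirichlet form of $\Phi$ is $\langle W\rangle_\pi/2=\lambda V$, where $V=\sum_i\phi_i^2m_i/\delta$ lies between $cN$ and $CN$. By Eq.~(\ref{gen}) it also equals $\lambda[\Var_\pi\Phi+\operatorname{Cov}_\pi(\Phi,R)]$. Hence $\Var_\pi\Phi=V[1+O(L^{-c})]$, and the variational principle gives $1/\tau\le\lambda[1+O(L^{-c})]$. With Eq.~(\ref{gaplow}), this proves Eq.~(\ref{main1}).

We turn to the mixing time. By itself, Eq.~(\ref{global}) bounds it only by about $\tau\ln L$. The factor $1/2$ comes from the smoothing estimate
\begin{equation}\label{smooth}
[U_Tf]_*\le C/(\theta_*\sqrt N)\qquad\mbox{whenever } |f|\le1 .
\end{equation}
To prove it, take $\theta=\theta_*$ and a regular environment, and steer the second-class particle until time $\zeta$. Give it the rate $\hat r=0$ at node $1$, the rate $\hat r=(\theta N)^{\delta-1}$ on the rest of $S$, and its usual rate outside $S$. By Eq.~(\ref{hold}), a visit to $S\setminus\{1\}$ lasts at most $Cs_\theta$ on average. Thus Eq.~(\ref{cycle}) now bounds the entire mean time to reach node $1$. By the Markov property, the particle is there at time $T$ except with probability $\exp(-c\theta_*^{-a})+\varepsilon_L$, which is negligible. The final state is then $\xi(T)+\mathbf e_1$, whatever $X(0)$ was.

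Compare this with a second dynamics, in which the particle is steered in the same way but the environment emits from node $X$ at rate $p(\xi_X)+r_X-\hat r_X$. The total rate at every node is now correct, so $\xi+\mathbf e_X$ is exactly a ZRP. The two dynamics differ only while $X\in S$ and $t<\zeta$. At those times $\xi_X\ge\theta N/2$ and $|r_X-\hat r_X|\le C(\theta N)^{\delta-1}$, so the modified rate is positive. Replacing a jump rate $w'$ by $w$ costs relative entropy at the rate $w\ln(w/w')-w+w'\le(w-w')^2/w'$. The relative entropy of the two path laws on $[0,T]$ is therefore at most
\[
CT(\theta N)^{2\delta-2}/(\theta N)^\delta\le C/(\theta_*^2N).
\]
By Pinsker's inequality, the ZRP started from any $\xi+\mathbf e_i$ is at time $T$ within total variation distance $C/(\theta_*\sqrt N)$ of the law of $\xi(T)+\mathbf e_1$. This proves Eq.~(\ref{smooth}).

Any two configurations are connected by at most $N$ moves. Inserting $F=U_Tf$ in Eq.~(\ref{global}), we find that the distance to $\pi$ at time $t_b+(l+1)T$ is at most $C\theta_*^{-1}\sqrt N\,e^{-\lambda lT}$. It tends to zero once $\lambda lT\ge\frac12\ln L+2\ln(1/\theta_*)$. In view of Eq.~(\ref{main1}), this is the upper bound in Eq.~(\ref{main2}).

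For the lower bound, write $\tilde\Phi$ and $\tilde R$ for the deviations from the stationary means. Take a configuration with $D\le L^{1-c}$ and $|\tilde\Phi|\le C\sqrt N$. Move $\lfloor M/10\rfloor$ particles from $i_0$ to a node with $\phi\le0$, which exists because $\sum_i\mu_i\phi_i=0$. The resulting state $\nn(0)$ has $D\le M/4$ and $|\tilde\Phi|\ge cM$. By Eq.~(\ref{gen}),
\begin{equation}\label{wilson}
e^{\lambda t}\tilde\Phi(\nn(t))=\tilde\Phi(\nn(0))-\lambda\int_0^te^{\lambda t'}\tilde R(\nn(t'))\,dt'+\mathcal M(t),
\end{equation}
where $\mathcal M$ is a martingale of variance $\int_0^te^{2\lambda t'}\langle W\rangle\,dt'$. H\"older's inequality gives $\sum_ip(n_i)/\bar r_i\le CN$, and $0\le\sum_i\phi_i^2n_i\le N$. Integrating the second identity of Eq.~(\ref{gen}) by parts bounds this variance by $CNe^{2\lambda t}$.

To control the integral in Eq.~(\ref{wilson}), put $\Psi=\lambda\int_0^TU_t|\tilde R|\,dt$. Adding a particle at $i$ changes $R$ by $\phi_i(r_i/\bar r_i-1)$. So Eq.~(\ref{clock}) gives $[\Psi]_*\le C\theta_*^a$, while $[\Psi]\le CN$ and $\langle\Psi\rangle_\pi\le C\sqrt N$. W.o.p., a sample from $\pi$ is joined to $\nn(0)$ by at most $M$ moves whose environments have $D\le M/2$. Equation~(\ref{local}) then gives
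\[
U_{lT}\Psi(\nn(0))\le C\sqrt N+CM\theta_*^ae^{-\lambda lT}.
\]
Let $t$ be the largest multiple of $T$ with $e^{\lambda t}\le\theta_*^3\sqrt N$. Summing over the $O(\ln L)$ time steps, we see that the last two terms of Eq.~(\ref{wilson}) have mean absolute value at most $C\sqrt Ne^{\lambda t}+CM\theta_*^a\ln L=o(M)$. With probability tending to one, $|\tilde\Phi(\nn(t))|\ge cMe^{-\lambda t}\ge c\sqrt N/\theta_*$. Under $\pi$ this event has vanishing probability, since $\Var_\pi\Phi\le CN$. The distance to $\pi$ therefore tends to one at a time $t=\lambda^{-1}[\frac12\ln L-O(\ln\ln L)]$. This completes the proof of Eq.~(\ref{main2}).

It remains to apply the results to concrete networks. In the following two ensembles, Eq.~(\ref{ass}) holds with probability arbitrarily close to one when $C_0$ is large.

The first is the Barab\'asi-Albert~(BA) network~\cite{BA}, with $\gamma=3$ and at least two links per new node. We use the version obtained by merging groups of consecutive nodes of a preferential attachment tree. Its conductance is bounded below by a positive constant with probability tending to one~\cite{MPS}, and so is $g$ by Cheeger's inequality. The degree of each fixed node, divided by $\sqrt L$, converges in law to a positive limit~\cite{PRR}. For a node of degree $k$ in the tree, step $n$ of the growth multiplies the mean of $\Gamma(k+s)/\Gamma(k)$ by $1+s/(2n)+O(n^{-2})$. The $j$th node thus has $\langle k^s\rangle\le C(L/j)^{s/2}$. Summing over $j$ with $s=\sigma q>2$ gives the last condition in Eq.~(\ref{ass}).

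The second is the configuration model with independent degrees $k\ge3$, where $\Pr(k>x)\simeq{\rm const}\times x^{1-\gamma}$ and one degree is raised by one if the sum is odd. For degrees at least three with sum $O(L)$, the conductance is again bounded below with probability tending to one~\cite{GMS}. The degree conditions follow from the classical limit theorems for sums and extremes. The variables $k^q$ have tail index $\delta/\delta_c<1$. Hence $(\mu_i)$ converges in law, in $\ell^1$, to a Poisson-Dirichlet sequence $(P_i)$ with parameters $(\delta/\delta_c,0)$~\cite{PY}.

Here the amplitude can be computed. Consider a Galton-Watson tree with offspring number $k-1$, where $k$ is drawn from the size-biased degree distribution, and attach one extra link to its root. Let $\kappa$ be the probability that a simple random walk from the root never crosses that link, averaged over the tree. Then, in law,
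\begin{equation}\label{secular}
\frac{\tau}{N^{1-\delta}}\longrightarrow\frac{\Theta}{\delta\kappa},\qquad\mbox{where}\qquad
\sum_{i\ge1}\frac{P_i}{\Theta-P_i^{1-\delta}}=0,\qquad P_2^{1-\delta}<\Theta<P_1^{1-\delta}.
\end{equation}

To see this, define the symmetric matrix
\[
G_{ij}=\int_0^\infty\Big[\sqrt{k_i/k_j}\,h_t(i,j)-\sqrt{k_ik_j}/E\Big]dt .
\]
The integrand has operator norm at most $e^{-gt}$. Inverting the Laplacian in Eq.~(\ref{Lambda}) shows that $1/\Lambda$ is the maximum of $\sum_{ij}f_i(\mu_i\mu_j)^{(1-\delta)/2}G_{ij}f_j$ over unit vectors $f$ orthogonal to $\sqrt\mu$. Rows and columns beyond the first $K$ change this maximum by at most $C\mu_{K+1}^{(1-\delta)/2}$. So we only need $G_{ij}$ for fixed $i,j\le K$.

Run two independent walks from $i$ for a fixed number of steps, pairing half-links as they are needed. We have $k_i\to\infty$ and $k_1/E\to0$. Hence, with probability tending to one, every departure from $i$ uses a new half-link, and every new pairing leads to an unvisited node outside the first $K$. The degree of that node asymptotically has the size-biased law. Each excursion thus explores an independent copy of the tree and escapes with probability $\kappa$. The two walks are asymptotically independent, so $h_t(i,j)$ converges in probability to its limiting mean. By dominated convergence, $G_{ii}\to1/\kappa$ and $G_{ij}\to0$ for $i\neq j$.

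Consequently $\kappa/\Lambda$ converges to the maximum $\Theta$ of $\sum_iP_i^{1-\delta}f_i^2$ over unit vectors orthogonal to $\sqrt P$. The $P_i$ are distinct and positive, so the maximizer has $f_i\propto\sqrt{P_i}/(\Theta-P_i^{1-\delta})$. Orthogonality gives the secular equation, and eigenvalue interlacing selects its unique root in the stated interval. This proves Eq.~(\ref{secular}).

The amplitude is therefore not self-averaging. It lies between the time scales of the two largest hubs, which were singled out in Ref.~\cite{NSL}, but it depends on all of them. It also depends on the low-degree nodes, through $\kappa$.

Finally, we return to the observable measured in Ref.~\cite{NSL}, the inverse participation ratio $I=\sum_i(n_i/N)^2$, starting from evenly spread particles. By Eq.~(\ref{burn}) and the Markov property, $I=\sum_i\mu_i^2+o(1)$ w.o.p.\ at any time $t\ge t_b$. For earlier times, assign an independent random walk path to each particle, and let $A=\{1,\ldots,K\}\cup\{i\}$. A particle at $i$ either first entered $A$ there or has left a node of $A$ before. By reversibility, $\sum_jk_j\Pr_j(\mbox{first entrance to $A$ at $i$})$ equals $k_i$ times the mean return time from $i$ to $A$. By Eq.~(\ref{visits}), this is at most $Ck_1E/k(A)$. Each node emits at rate at most $N^\delta$, so
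\[
\langle n_i(t)\rangle\le CN\Big[\frac{k_1}{k_1+\cdots+k_K}+\frac{Kt}{t_0}\Big].
\]
In both ensembles the first term is small in probability for large fixed $K$. For the BA network this follows from the degree limits of Ref.~\cite{PRR}, and for the configuration model from $\sum_ii^{-\delta_c}=\infty$. By Eq.~(\ref{conc}), $I\le\max_in_i/N$ stays small up to a small constant times $t_0$. The time at which $\langle I\rangle$ reaches a given fraction of its stationary value is thus $L^{1-\delta+o(1)}$, as proposed in Ref.~\cite{NSL}. Table~\ref{tab} collects the time scales.

\begin{table}[t]
\caption{Leading behavior of the time scales for $p(n)=n^\delta$. The SF entries hold for $0<\delta<\delta_c$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & complete graph~\cite{Tran} & SF network \\ \hline
relaxation time $\tau$ & of order $1$ & $N^{1-\delta}/(\delta\Lambda)$ \\
formation of the condensate & --- & between $c\tau$ and $C\tau(\ln L)^\delta$ \\
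mixing time & $N^{1-\delta}/(1-\delta)$ & $\frac12\tau\ln L$
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, we have determined the relaxation and mixing times of the condensed ZRP on SF networks with good expansion. The relaxation time has the exponent $1-\delta$ and an amplitude given by a one-particle eigenvalue, whose limit law is explicit in the configuration model. The condensate forms within a time of order $\tau(\ln L)^\delta$. The system loses the memory of its initial state only at $\frac12\tau\ln L$, when the imbalance among the hubs has decayed from order $N$ to the size $\sqrt N$ of their fluctuations. Our proof does not cover trees, where Ref.~\cite{Noh} predicts a different exponent, or the values $\delta=0$ and $\delta\ge\delta_c$.

\end{document}
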